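\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\CH}{{\rm CH}}
\newcommand{\PP}{\mathbb{P}}

\title{On Voisin's vanishing theorem for Chern classes of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem that suitable powers of the Lagrangian divisor annihilate the Chern classes of a Lagrangian fibered hyper-K\"ahler manifold in its Chow ring. Hamiltonian vector fields on a complete intersection of hypersurfaces of degree $m$ give a relation which is polynomial in $m$, and the theorem is its value at $m=0$. The same device proves Voisin's theorem on the support of the Chern classes with no hypothesis on the singularities of the base or on the rank strata.
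\end{abstract}

\section{Introduction}
Although the group of zero-cycles of a projective $K3$ surface $S$ is very large, Beauville and Voisin \cite{BV} showed that $c_2(S)$ and all products of two divisors are multiples of a single class. In what follows, varieties are defined over $\mathbb{C}$ and $\CH(X)$ is the Chow ring with rational coefficients. The expected analogue in higher dimension was formulated by Beauville \cite{Be} for divisors, and extended by Voisin \cite{V08} to include Chern classes.

\begin{conj}\label{conjbv}
For a projective hyper-K\"ahler manifold $X$, the subalgebra of $\CH(X)$ generated by $\CH^1(X)$ and the classes $c_k(X)$ injects into cohomology.
\end{conj}

The known cases include Fano varieties of lines of cubic fourfolds \cite{V08}, generalized Kummer varieties \cite{Fu} and Hilbert schemes of points on $K3$ surfaces \cite{MN}.

Let $\dim X=2n$ and let $f:X\rightarrow B$ be a Lagrangian fibration, so that $B$ is projective of dimension $n$ and the general fiber of $f$ is Lagrangian. A line bundle $L$ is called Lagrangian if one of its positive powers is the pull-back of an ample line bundle on $B$. We then have $L^{n+1}=0$ in $\CH(X)$, which is the starting point of Riess' work \cite{Ri} on Beauville's conjecture. In cohomology, $L^{n-i+1}$ also annihilates every Chern monomial of codimension at least $2i$ (see \cite[Section 1]{V}), and Conjecture \ref{conjbv} predicts the same in $\CH(X)$. Voisin proved this for the individual Chern classes.

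\begin{theo}[Voisin {\cite[Theorem 1.7]{V}}]\label{theomain}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$, and let $L$ be a Lagrangian line bundle for a Lagrangian fibration $f:X\rightarrow B$. For all integers $i\leq j\leq n$,
\begin{eqnarray}\label{eqmain}
L^{n-i+1}c_{2j}(X)=0\quad{\rm in}\ \CH(X).
\end{eqnarray}
\end{theo}

By Riess' method, (\ref{eqmain}) extends to every isotropic divisor class once the SYZ conjecture holds for the deformations of $X$ \cite[Theorem 1.9]{V}. Proofs of that conjecture are given in the recent preprints \cite{EM}, \cite{O1}, which we do not use.

The purpose of this note is to give a simpler proof of Theorem \ref{theomain}. The only earlier proof we know in this generality is that of \cite[Section 2]{V}. It starts from a smooth complete intersection pulled back from $B$, whose conormal bundle $N^*$ is isotropic, and forms the symplectic reduction $\mathcal{E}=(N^*)^{\perp}/N^*$. The Chern classes of $X$ are expanded in terms of those of $\mathcal{E}$, and then those of $\mathcal{E}$ in terms of those of $X$. This gives (\ref{eqmain}) up to error terms caused by the normal bundle, which are removed by induction on $i$.

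In Section \ref{secproof} we keep Voisin's geometric starting point, in the form of the classical fact that Hamiltonian vector fields coming from the base are vertical (see \cite{HO}, \cite[Section 4]{V}). The new step is to let the degree $m$ of the equations vary and then to put $m=0$, where the normal bundle is formally trivial. The symplectic reduction, the two expansions and the induction are then unnecessary, and each pair $(i,j)$ is treated directly. The general idea of extending a polynomial identity from actual to virtual complete intersections is an old one; it underlies Hirzebruch's virtual genera \cite{Hi}.

In Section \ref{secsupport}, which is not needed for Theorem \ref{theomain}, we obtain a stronger statement by the same device.

\begin{theo}\label{theosupport}
Let $f:X\rightarrow B$ be as in Theorem \ref{theomain} and let $1\leq j\leq n$. There is a closed algebraic subset $Z\subset B$ of codimension at least $j$ such that the restriction of $c_{2j}(X)$ to $X\setminus f^{-1}(Z)$ is zero in $\CH(X\setminus f^{-1}(Z))$.
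\end{theo}

This is proved in \cite{V} for $j\leq 2$, and in \cite[Theorem 1.16]{V} for any $j$ under two hypotheses: smoothness of $B$ in codimension $j-1$, and a dimension condition on the loci where $f$ has given rank. (For normal $B$, the first holds by the recent preprint \cite{O2}, which we do not use either.) Related conjectures on Chern classes and the perverse filtration are discussed in \cite[Section 3]{MSY}.

\begin{rema}{\rm Both theorems concern individual Chern classes. We do not prove their analogues for arbitrary Chern monomials, which are \cite[Conjectures 1.5 and 1.6]{V}.}
\end{rema}

\section{Proof of Theorem \ref{theomain}}\label{secproof}
We use only Bertini's theorem for base point free linear systems \cite[III.10.9]{Ha} and the formal properties of Chern classes \cite[Section 3.2]{Ful}. In particular, if a vector bundle of rank $e$ has $r$ sections which are independent at every point, its Chern classes vanish in degrees greater than $e-r$.

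Embed $B$ in $\PP=\PP^N$ so that $\mathcal{O}_X(1):=f^*\mathcal{O}_{\PP}(1)$ is a positive power of $L$. We regard $f$ as a morphism to $\PP$ and put $h=c_1(\mathcal{O}_X(1))$. Write $\alpha\mapsto\alpha^\sharp$ for the isomorphism $\Omega_X\cong T_X$ given by the symplectic form. For every $x\in X$ and every covector $\xi$ on $\PP$ at $f(x)$, we have
\begin{eqnarray}\label{eqvertical}
(f^*\xi)^\sharp\in{\rm Ker}\,f_{*,x}.
\end{eqnarray}
Indeed, $(f^*\xi)^\sharp$ is orthogonal to ${\rm Ker}\,f_{*,x}$. For general $x$, this kernel is the tangent space to a Lagrangian fiber, so it equals its own orthogonal. This proves (\ref{eqvertical}) for general $x$, hence for all $x$ by continuity.

\begin{proof}[Proof of Theorem \ref{theomain}]
Put $r=n-i+1$, so that $2j>2n-2r$. We have to show that $h^rc_{2j}(X)=0$, and as $h^{n+1}=0$ we may assume $r\leq n$. For $m\in\mathbb{Z}$, let
\begin{eqnarray}\label{eqgamma}
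\gamma(m)=\left[\frac{c(T_X(m))}{(1+2mh)^r}\right]_{2j}\in\CH^{2j}(X),
\end{eqnarray}
where the brackets select the component of codimension $2j$. The Chern roots of $T_X(m)$ are those of $T_X$ shifted by $mh$, so $\gamma$ is a polynomial in $m$ of degree at most $2j$, with $\gamma(0)=c_{2j}(X)$.

Let $m\geq1$, and let $s_1,\ldots,s_r$ be the pull-backs to $X$ of general homogeneous polynomials of degree $m$. By Bertini, they define a smooth $Y\subset X$ of codimension $r$, and $ds_1,\ldots,ds_r$ are pointwise independent sections of $\Omega_X(m)_{\mid Y}$. These differentials come from $\PP$. By (\ref{eqvertical}), each $(ds_a)^\sharp$ is therefore killed by $f_*$, hence by all the $ds_b$, and so is tangent to $Y$. Thus the bundle $T_Y(m)$, of rank $2n-r$, has $r$ pointwise independent sections, and $c_{2j}(T_Y(m))=0$. In view of the twisted normal bundle sequence
$$0\rightarrow T_Y(m)\rightarrow T_X(m)_{\mid Y}\rightarrow\mathcal{O}_Y(2m)^{\oplus r}\rightarrow0,$$
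this says that $\gamma(m)_{\mid Y}=0$. Since $[Y]=m^rh^r$, pushing forward to $X$ and dividing by $m^r$ gives
\begin{eqnarray}\label{eqallm}
h^r\gamma(m)=0\quad\text{for all }m\geq1.
\end{eqnarray}
A polynomial with coefficients in a $\mathbb{Q}$-vector space which has infinitely many roots is zero. Hence (\ref{eqallm}) also holds for $m=0$, where it reads $h^rc_{2j}(X)=0$.
\end{proof}

\begin{rema}{\rm For $m=1$, the quotient of $T_Y$ by the directions of the $(ds_a)^\sharp$ is Voisin's bundle $\mathcal{E}$. The error terms in her argument are multiples of the classes $h^{r+l}c_{2j-l}(X)$ with $l>0$. Such a class enters (\ref{eqallm}) with a factor $m^l$. This is why we need neither to compute these terms nor to know in advance that they vanish.}
\end{rema}

\section{Support of the Chern classes}\label{secsupport}
We keep the notation of Section \ref{secproof}. To prove Theorem \ref{theosupport}, we replace the differentials $ds_a$, which are defined only along $Y$, by twisted $1$-forms defined on all of $X$. We first bound the locus where these forms become dependent.

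\subsection{Degeneracy of forms coming from the base}
Let $\Lambda\subset T^*\PP$ be the set of pairs $(b,\xi)$ such that $\xi\circ f_{*,x}=0$ for some $x\in f^{-1}(b)$. It lies over $B$, it is stable under scaling of $\xi$, and it is closed because $f$ is proper. The next lemma is standard in microlocal geometry; see \cite[Chapter VIII]{KS} and \cite[Theorem C]{MS}. The set $\Lambda$ is used for Lagrangian fibrations in \cite{dCKS}. We recall the argument.

\begin{lemm}\label{lelambda}
We have $\dim\Lambda\leq N$.
\end{lemm}
\begin{proof}
The set $\Lambda$ is the image of
$$\widetilde\Lambda=\{(x,\xi)\in X\times_{\PP}T^*\PP,\ \xi\circ f_{*,x}=0\}.$$
Let $\theta$ be the tautological $1$-form on $T^*\PP$. At a point $(x,\xi)$, its pull-back to $X\times_{\PP}T^*\PP$ is the pull-back of the covector $\xi\circ f_{*,x}$ on $X$, so it is zero at every point of $\widetilde\Lambda$. Any irreducible component $W$ of $\Lambda$ is dominated by a component of $\widetilde\Lambda$. By generic smoothness, $\theta$ restricts to zero on a smooth dense open subset of $W$, and hence so does $d\theta$. As $d\theta$ is a symplectic form on a manifold of dimension $2N$, we get $\dim W\leq N$.
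\end{proof}

\begin{lemm}\label{leforms}
Let $r\geq1$ and $m\geq2$. There exist $\alpha_1,\ldots,\alpha_r\in H^0(\PP,\Omega_{\PP}(m))$ and a closed algebraic subset $Z_m\subset B$ of dimension at most $r-1$, such that the sections $f^*\alpha_1,\ldots,f^*\alpha_r$ of $\Omega_X(m)$ are independent at every point outside $f^{-1}(Z_m)$.
\end{lemm}
\begin{proof}
As $m\geq2$, the space $V=H^0(\PP,\Omega_{\PP}(m))$ generates $\Omega_{\PP}(m)$. Denoting by $E$ the total space of this bundle, it follows that the map
$$V^r\times\PP\times(\mathbb{C}^r\setminus\{0\})\rightarrow E,\qquad(\alpha,b,\lambda)\mapsto\sum_a\lambda_a\alpha_a(b)$$
is a submersion. Being stable under scaling, $\Lambda$ defines a closed subset $\Lambda(m)\subset E$, which has codimension at least $N$ by Lemma \ref{lelambda}. Therefore
$$I=\Big\{(\alpha,b,[\lambda])\in V^r\times\PP\times\PP^{r-1},\ \sum_a\lambda_a\alpha_a(b)\in\Lambda(m)\Big\}$$
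is closed of codimension at least $N$, and its fiber $I_\alpha$ over a general $\alpha\in V^r$ has dimension at most $r-1$. Let $Z_m\subset B$ be the projection of $I_\alpha$ to $\PP$. If $\sum_a\lambda_af^*\alpha_a$ vanishes at $x$ for some $\lambda\neq0$, then $(f(x),[\lambda])\in I_\alpha$, so $f(x)\in Z_m$.
\end{proof}

\subsection{Proof of Theorem \ref{theosupport}}
\begin{proof}[Proof of Theorem \ref{theosupport}]
Put $r=n-j+1$ and define $\gamma$ by (\ref{eqgamma}). For $m\geq2$, choose $\alpha_1,\ldots,\alpha_r$ and $Z_m$ as in Lemma \ref{leforms}, so that $\dim Z_m\leq n-j$. On $U_m=X\setminus f^{-1}(Z_m)$, the forms $f^*\alpha_a$ give an exact sequence of vector bundles
$$0\rightarrow K\rightarrow T_X(m)_{\mid U_m}\rightarrow\mathcal{O}_{U_m}(2m)^{\oplus r}\rightarrow0.$$
By (\ref{eqvertical}), the $(f^*\alpha_a)^\sharp$ are $r$ pointwise independent sections of $K$, which has rank $2n-r$. As $2j>2n-2r$, we get
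$$\gamma(m)_{\mid U_m}=c_{2j}(K)=0.$$
Let $Z=Z_2\cup\cdots\cup Z_{2j+2}$. The restriction of $\gamma$ to $X\setminus f^{-1}(Z)$ is a polynomial of degree at most $2j$ with $2j+1$ roots, so it is zero. In particular, $\gamma(0)=c_{2j}(X)$ restricts to zero on $X\setminus f^{-1}(Z)$.
\end{proof}

\end{document}
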